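\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thmno}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\def\Q{\mathbf{Q}}
\def\FF{\mathbf{F}}
\def\cO{\mathcal{O}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fQ{\mathfrak{Q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Class numbers and the isomorphism type of a number field]{Class numbers of quadratic extensions, genus theory\\ and the isomorphism type of a number field}
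\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11R42, 11R11, 11M41}

\begin{abstract}
\noindent A number field is not determined by its zeta function, its adele ring or its class group. It is determined by the zeta functions of all its abelian extensions, and also by one suitable abelian $L$-series.

We show that two integers attached to one quadratic extension are enough. Every number field $F$ has infinitely many quadratic extensions $E$ such that $F$ is the only number field, up to isomorphism, that has a quadratic extension with the discriminant and the class number of $E$. The same holds with the product of class number and regulator in place of the class number. We also prove that the Dirichlet series that enumerates the quadratic extensions of $F$ by discriminant, weighted by this product, is a complete invariant of $F$.

The proofs combine a construction of primes with prescribed quadratic characters with the ambiguous class number formulas of Chevalley and Gras, and with an approximation of $L$-values by short Euler products.
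\end{abstract}

\maketitle

\section{Introduction}

In 1926, Ga\ss mann \cite{Gassmann} found non-isomorphic number fields with the same zeta function (cf.\ also Perlis \cite{Perlis}). This raised the problem of finding arithmetic invariants that do determine a number field. Enlarging the list of classical invariants of the field itself has not solved it: there are non-isomorphic fields with isomorphic adele rings (Komatsu \cite{Komatsu}), and with isomorphic idele class groups and class groups (Prasad \cite{Prasad}).

Positive results are obtained by looking at extensions. By the theorem of Neukirch and Uchida \cite{Uchida}, the absolute Galois group determines the field. Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS} proved that every number field has an abelian $L$-series that occurs for no other number field; the case of quadratic characters is studied by Pintonello \cite{Pintonello}. Solomatin \cite{Solomatin} proved that the set of zeta functions of all finite abelian extensions determines the field. These results use a whole profinite group or a whole Euler product.

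In this paper, we ask whether the most elementary numerical invariants of the smallest possible extensions suffice, and we show that they do. For a number field $K$, write $D_K$ for the absolute value of the discriminant, $h_K$ for the class number and $R_K$ for the regulator. All results are unconditional.

\begin{thmno}
Let $F$ be a number field.
\begin{enumerate}
\item \textup{(cf.\ Theorem \ref{thm:h})} There are infinitely many quadratic extensions $E/F$ with the following property: if a number field $K$ has a quadratic extension $E'$ with $D_{E'}=D_E$ and $h_{E'}=h_E$, then $K\cong F$.
\item \textup{(cf.\ Theorem \ref{thm:hR})} The same holds if the condition $h_{E'}=h_E$ is replaced by $h_{E'}R_{E'}=h_ER_E$.
\item \textup{(cf.\ Theorem \ref{thm:Z})} The Dirichlet series
$$ Z_F(w)=\sum_{[E:F]=2}\frac{h_ER_E}{D_E^{\,w}} $$
determines $F$ up to isomorphism, even if it is only given up to a constant factor.
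\end{enumerate}
\end{thmno}

Nothing is assumed about the degree, the signature or the zeta function of $K$, and in (1) only the power of $2$ in the class number is used. In particular, two number fields are isomorphic if and only if their quadratic extensions give rise to the same set of pairs $(D_E,h_E)$.

\begin{remark}
The zeta function of $E$ determines $D_E$ and $h_ER_E$ (cf.\ \cite{Perlis}). Hence (2) sharpens Solomatin's theorem: one quadratic extension replaces all abelian extensions, and two numbers replace its zeta function.
\end{remark}

\begin{remark}
The absolute discriminants alone can carry little information. Suppose that $F$ is totally real with odd narrow class number. Then totally positive units are squares, so the quadratic idele class characters of $F$ correspond bijectively to the quadratic characters of $\prod_\fp\cO_\fp^\times$. The list of all $D_E$, with multiplicities, therefore depends only on the completions of $F$.
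\end{remark}

\begin{remark}
Averages of $h_ER_E$ go back to Gau\ss\ and Siegel \cite{Siegel} for $F=\Q$, and were computed for general $F$ by Datskovsky \cite{Datskovsky}. Apart from elementary factors and a shift in $w$, the series $Z_F(w)$ is the value at $s=1$ of the double Dirichlet series $\sum_E L(s,\chi_{E/F})D_E^{-w}$, versions of which are studied in \cite{GH} and \cite{FHL}. We do not know whether the analogue of (3) holds at the central point $s=\frac12$. Nor do we give a bound for the least $D_E$ in (1) or (2).
\end{remark}

\begin{remark}
The control of $2$-class groups through quadratic residue symbols goes back to R\'edei and Reichardt \cite{RR}. Separating number fields by prescribing characters at completely split primes is an idea used in \cite{CdSLMS}. For the approximation of $L(1,\chi)$ by short Euler products, compare Granville and Soundararajan \cite{GS}. The difficulty specific to our problem is that a competing field has many quadratic extensions of a given absolute discriminant, and all of them have to be excluded at once.
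\end{remark}

\section{Definition of rivals and sign patterns}

\begin{notation}
Let $K$ be a number field, $\cO_K$ its ring of integers and $\Cl_K$ its class group. We write $(a,b)_v$ for the quadratic Hilbert symbol at a place $v$, and $\leg{a}{\fp}$ for the quadratic residue symbol at an odd prime $\fp$. The character that belongs to $K(\sqrt a)/K$ is denoted by $\chi_a$. If $E/K$ is quadratic, then $D_E$ is $D_K^2$ times the norm of the relative discriminant, and the latter is the conductor of the character of $E/K$.
\end{notation}

\begin{df}
A \emph{rival} of $F$ is a number field $K$ such that $D_K$ divides $D_F$ and $K\not\cong F$.
\end{df}

\begin{lem}\label{lem:rivals}
Up to isomorphism, $F$ has finitely many rivals, and $F$ embeds in none of them. If $K$ has a quadratic extension $E'$ with $D_{E'}=D_F^2n$ for a squarefree integer $n$, then $K\cong F$ or $K$ is a rival of $F$.
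\end{lem}

\begin{proof}
Finiteness is the theorem of Hermite and Minkowski. If $F$ embeds in a rival $K$, then $D_F^2\mid D_K\mid D_F$. Thus $D_K=1$ and $K=\Q=F$, a contradiction. For the last claim, note that $D_K^2\mid D_F^2n$ implies $D_K\mid D_F$.
\end{proof}

\begin{df}
An element $\pi\in\cO_K$ is a \emph{primary prime} if it is positive at all real places, is congruent to $1$ modulo $8$, and has as its norm a prime number that is unramified in $K$.
\end{df}

A primary prime is a square at all places above $2$ and $\infty$. Hence $K(\sqrt\pi)/K$ has relative discriminant $(\pi)$. By Hilbert reciprocity, coprime primary primes $\pi,\pi'$ satisfy
\begin{equation}\label{eq:rec}
\leg{\pi}{\pi'}=\leg{\pi'}{\pi}.
\end{equation}
Every narrow ray class contains infinitely many primes of degree one. Consequently, if $m$ is a positive multiple of $8$, and $a\in\cO_K$ is prime to $m$ with $a\equiv1\bmod 8$, then there are primary primes $\pi\equiv a\bmod m$ of arbitrarily large norm.

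\begin{notation}\label{not:M}
Fix $F$, a set of representatives of its rivals, and a finite Galois extension $M/\Q$ that contains all these fields. Let $G=\Gal(M/\Q)$, and put $H_K=\Gal(M/K)$ for $K\subseteq M$. A \emph{split prime} is an odd prime number $q$ that splits completely in $M$. For each of them we fix a prime $\fQ$ of $M$ above $q$. The primes of $K$ above $q$ are then
$$ \fq_{K,\tau}=\tau\fQ\cap K \qquad (\tau\in H_K\backslash G). $$
If $\varpi$ is a primary prime of $M$ of norm $p$, then $p$ is a split prime, and the primes of $K$ above $p$ are generated by the primary primes
$$ \pi_{K,\sigma}=\Nm_{M/K}(\sigma\varpi) \qquad (\sigma\in H_K\backslash G). $$
If $\varpi$ is congruent to $1$ modulo a rational integer, then so are all $\pi_{K,\sigma}$.
\end{notation}

\begin{df}
A \emph{sign pattern} is a function $x:G\to\{\pm1\}$. For $Y\subseteq G$, put $x(Y)=\prod_{g\in Y}x(g)$. An element $a\in\cO_M$ \emph{has pattern $x$} at the split prime $q$ if $\leg{a}{g\fQ}=x(g)$ for all $g\in G$.
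\end{df}

By the Chinese remainder theorem, every pattern is realized by a residue class modulo $q$. If the primary prime $\varpi$ has pattern $x$ at $q$, then
\begin{equation}\label{eq:symbol}
\leg{\pi_{K,\sigma}}{\fq_{K,\tau}}=\prod_{h\in H_K}\leg{h\sigma\varpi}{\tau\fQ}=\prod_{h\in H_K}\leg{\varpi}{\sigma^{-1}h^{-1}\tau\fQ}=x(\sigma^{-1}H_K\tau).
\end{equation}

The next lemma provides patterns that are visible in $F$, but invisible from one given prime of a rival.

\begin{lem}\label{lem:pattern}
Let $K$ be a rival of $F$, and let $H'$ be a conjugate of $H_K$. There is a sign pattern $x$ such that
\begin{enumerate}
\item $x(Y)=1$ for every left or right coset $Y$ of $H'$;
\item $x(H_F\tau)=-1$ for exactly two cosets $H_F\tau$, one of which is $H_F$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F$ does not embed in $K$, there is an element $\gamma\in H'$ outside $H_F$. Let $x$ be $-1$ on $\{1,\gamma\}$ and $1$ elsewhere.
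\end{proof}

\section{The \texorpdfstring{$2$}{2}-part of the class number: formulas of Chevalley and Gras}

\begin{notation}
Let $E=K(\sqrt d)$ be a quadratic extension of a number field $K$. Let $\Sigma$ be the set of places of $K$ that ramify in $E$, real places included, and let $S$ be the set of finite places in $\Sigma$. We assume that $t=|\Sigma|\geq1$.

For any finite set $T$ of primes, let $K(T)\subseteq K^\times/K^{\times2}$ be the group of classes with even valuation at all primes outside $T$. Writing $\{\pm1\}$ additively, we have a linear map
$$ \phi_d:K(S)\longrightarrow\FF_2^{\Sigma},\qquad a\longmapsto\bigl((a,d)_v\bigr)_{v\in\Sigma}. $$
An element of $K(S)$ is a local norm from $E$ at every place outside $\Sigma$. By Hasse's norm theorem, the kernel of $\phi_d$ therefore consists of the global norms in $K(S)$. By Hilbert reciprocity, the image lies in the hyperplane of vectors with coordinate sum zero. Finally, put
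$$ c_K=\ord_2h_K-1-e_K, $$
where $e_K$ is the number of infinite places of $K$. Note that $\cO_K^\times/\cO_K^{\times2}$ has order $2^{e_K}$.
\end{notation}

\begin{df}
The \emph{defect} of $E/K$ is the non-negative integer $\rho(E/K)=t-1-\rank\phi_d$. We call $E/K$ \emph{tight} if its defect is zero, $S$ generates $\Cl_K/\Cl_K^2$, and $\phi_d$ is injective on $\cO_K^\times/\cO_K^{\times2}$.
\end{df}

\begin{prop}\label{prop:genus}
We have $\ord_2h_E\geq c_K+t+\rho(E/K)$. If $E/K$ is tight, then $\ord_2h_E=c_K+t$.
\end{prop}

\begin{proof}
Let $\Gamma=\Gal(E/K)$, let $I$ be the group of $\Gamma$-invariant fractional ideals of $E$, and let $C$ be its image in $\Cl_E$. Chevalley's formula for the strongly ambiguous classes (\cite{Chevalley}, \cite{Lemmermeyer}) reads
\begin{equation}\label{eq:chevalley}
|C|=\frac{2^{t-1}\,h_K}{[\cO_K^\times:\Nm_{E/K}\cO_E^\times]}.
\end{equation}
The formula of Gras (\cite{Gras}, \cite{LiYu}) reads
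$$ \bigl|(\Cl_E/C)^\Gamma\bigr|=[\Cl_K:\Nm_{E/K}C]\cdot\frac{2^{t-1}}{[\Lambda:\Lambda\cap\Nm_{E/K}E^\times]}, $$
where $\Lambda=\{a\in K^\times:(a)\in\Nm_{E/K}I\}$. The group $I$ is generated by the ramified primes and the ideals of $K$. So $\Nm_{E/K}I$ is generated by $S$ and the squares of ideals, and $\Lambda/K^{\times2}=K(S)$. Thus
\begin{equation}\label{eq:gras}
\bigl|(\Cl_E/C)^\Gamma\bigr|=[\Cl_K:\langle S\rangle\Cl_K^2]\cdot2^{\rho(E/K)}.
\end{equation}
The index in \eqref{eq:chevalley} divides $2^{e_K}$, since squares of units are norms of units. The product of \eqref{eq:chevalley} and \eqref{eq:gras} divides $h_E$, and the inequality follows.

If $E/K$ is tight, a unit that is a norm is a square, so the index in \eqref{eq:chevalley} equals $2^{e_K}$. Moreover, \eqref{eq:gras} equals $1$. An involution of a non-trivial finite $2$-group has a non-trivial fixed point, so $\Cl_E/C$ has odd order. This gives the equality.
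\end{proof}

We need three facts: tight extensions exist, one way of adding a ramified prime preserves tightness, and another way creates defect.

\begin{lem}\label{lem:exist}
Let $\fq$ be a prime of $F$ of degree one that does not divide $2D_F$. There is a totally positive $d\in\cO_F$, divisible by $\fq$ and congruent to $1$ modulo $8$, such that the norm of $d$ is squarefree and prime to $2D_F$, and $F(\sqrt d)/F$ is tight.
\end{lem}

\begin{proof}
By Chebotarev's theorem, there is a finite set $T\ni\fq$ of primes of degree one, lying over distinct prime numbers that do not divide $2D_F$, such that
\begin{itemize}
\item a subset $B\subseteq T$ is a basis of $\Cl_F/\Cl_F^2$;
\item every unit that is not a square is a non-residue at some prime of $T$.
\end{itemize}
For $\fr\in T$, choose a uniformizer $\delta_\fr$ at $\fr$. Consider the two linear forms on $F(T)$ given by
$$ \lambda_\fr(a)=(a,\delta_\fr)_\fr\in\FF_2,\qquad \nu_\fr(a)=\ord_\fr a\bmod 2. $$

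We claim that the $\lambda_\fr$ with $\fr\in B$ and the $\nu_\fr$ with $\fr\in T\setminus B$ together are linearly independent. Each $\fr\in T\setminus B$ becomes principal after multiplication by primes of $B$ and a square, so these $\nu_\fr$ are independent. They vanish on $F(\emptyset)$. For $a\in F(\emptyset)$, we have $\lambda_\fr(a)\neq0$ exactly when $\chi_a(\fr)=-1$. Every character of $\Cl_F/\Cl_F^2$ is such a $\chi_a$, so the $\lambda_\fr$ with $\fr\in B$ are independent on $F(\emptyset)$. This proves the claim.

The exterior product $\bigwedge_{\fr\in T}(\lambda_\fr+u_\fr\nu_\fr)$ is a polynomial of degree at most one in each variable $u_\fr$. By the claim, the coefficient of $\prod_{\fr\in T\setminus B}u_\fr$ is non-zero. Hence the polynomial is non-zero at some point $u\in\FF_2^T$. Multiplying $\delta_\fr$ by a non-square local unit replaces $\lambda_\fr$ by $\lambda_\fr+\nu_\fr$. We may therefore assume that all the $\lambda_\fr$ with $\fr\in T$ are independent.

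Choose a totally positive $\alpha\in\cO_F$ with $\alpha\equiv1\bmod8$ and $\alpha\equiv\delta_\fr\bmod\fr^2$ for $\fr\in T$, and write $(\alpha)=\mathfrak a\prod_{\fr\in T}\fr$. The narrow ray class of $\mathfrak a$ modulo $8\prod\fr$ contains a prime $\fp$ of degree one whose norm is prime to $2D_F$ and to the norms of the primes in $T$. Write $\fp=\beta\mathfrak a$ with $\beta$ in the narrow ray, and put $d=\alpha\beta$.

Then $F(\sqrt d)/F$ is ramified exactly at $T\cup\{\fp\}$. On $F(T)$, the coordinates of $\phi_d$ at $T$ are the $\lambda_\fr$. Thus $\rank\phi_d\geq|T|$, and the defect is zero. The other two conditions hold by the choice of $T$.
\end{proof}

\begin{lem}\label{lem:add}
Let $K(\sqrt d)/K$ be tight, and suppose that $\Sigma$ consists of odd primes. Let $\pi$ be a primary prime with $(\pi)\notin\Sigma$ that is a non-residue at exactly one prime $\fq\in\Sigma$. Then $K(\sqrt{d\pi})/K$ is tight.
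\end{lem}

\begin{proof}
The new extension is ramified exactly at $S\cup\{(\pi)\}$. For $a\in K(S)$, the coordinates of $\phi_{d\pi}(a)$ at $S$ form the vector
$$ \phi_d(a)+(\ord_\fq a)\,\mathbf e_\fq, $$
where $\mathbf e_\fq$ is the basis vector at $\fq$. For $a=-d$ this vector is $\mathbf e_\fq$. Since the image of $\phi_d$ is the hyperplane of sum zero, these vectors fill $\FF_2^S$. So $\rank\phi_{d\pi}\geq|S|$, and the defect is zero. For a unit $a$ the vector is $\phi_d(a)$, so injectivity on units persists. The condition on the class group persists as well.
\end{proof}

\begin{lem}\label{lem:defect}
Let $E=K(\sqrt d)$, and let $\pi_1,\dots,\pi_r$ be primary primes that generate distinct primes $\fp_1,\dots,\fp_r$ in $\Sigma$, with $r<t$. If each $\pi_j$ is a square at all places of $\Sigma\setminus\{\fp_j\}$, then $\rho(E/K)\geq r$.
\end{lem}

\begin{proof}
Let $a\in K(S)$ and $v\neq\fp_j$. Then $(a,\pi_j)_v=1$, because either $\pi_j$ is a square at $v$, or $v$ is an odd prime at which both entries have even valuation. By reciprocity, $(a,\pi_j)_{\fp_j}=1$.

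This applies in particular to $a=d/\pi_j$. That element has even valuation at $\fp_j$, so it is a square there. Hence $(a,d)_{\fp_j}=(a,\pi_j)_{\fp_j}=1$ for all $a\in K(S)$. The image of $\phi_d$ thus lies in the space of vectors that have sum zero and vanish at $\fp_1,\dots,\fp_r$. This space has dimension $t-1-r$.
\end{proof}

\section{An application of genus theory: discriminant and class number}

We can now prove the first part of the main theorem, in the following stronger form.

\begin{thm}\label{thm:h}
Every number field $F$ has infinitely many quadratic extensions $E$ with the following property. If $K$ is a number field not isomorphic to $F$, and $E'/K$ is a quadratic extension with $D_{E'}=D_E$, then
$$ \ord_2h_{E'}>\ord_2h_E. $$
\end{thm}

\begin{proof}
We start from a tight extension of $F$ that is ramified above a split prime $q$. A quadratic extension of a rival with the same discriminant has to ramify at one of the primes above $q$. For each of these finitely many possibilities, we add ramified primes that create defect over the rival and preserve tightness over $F$.

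\medskip

\emph{Construction of $E$.}\ Choose a split prime $q$. Apply Lemma \ref{lem:exist} to $\fq=\fq_{F,1}$, and call the resulting element $d_0$ and its norm $n_0$. Fix an integer $r\geq1$ with $r>c_F-c_K$ for all rivals $K$. Make a list $(K_1,\tau_1),\dots,(K_k,\tau_k)$ in which every pair consisting of a rival $K$ (from our set of representatives) and a coset $\tau\in H_K\backslash G$ occurs $r$ times. Let $x_j$ be the pattern that Lemma \ref{lem:pattern} attaches to $\tau_j^{-1}H_{K_j}\tau_j$.

Choose successively primary primes $\varpi_1,\dots,\varpi_k$ of $M$, with distinct norms $p_1,\dots,p_k$ not dividing $2D_Fn_0$, such that $\varpi_j$ has pattern $x_j$ at $q$ and
\begin{equation}\label{eq:cong}
\varpi_j\equiv1\mod 8D_F\,\frac{n_0}{q}\,p_1\cdots p_{j-1}.
\end{equation}
This is possible because $q$ does not divide the modulus. Put
$$ d_j=d_{j-1}\cdot\Nm_{M/F}\varpi_j,\qquad E=F(\sqrt{d_k}),\qquad n=n_0p_1\cdots p_k. $$
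Then $n$ is squarefree and prime to $2D_F$, and $D_E=D_F^2n$.

By \eqref{eq:symbol}, the symbol of $\Nm_{M/F}\varpi_j$ at $\fq$ is $x_j(H_F)=-1$. By \eqref{eq:cong}, its symbol at every other prime factor of $d_{j-1}$ is $1$. Lemma \ref{lem:add} and induction show that $E/F$ is tight. If $\omega(n)$ is the number of prime factors of $n$, Proposition \ref{prop:genus} gives
\begin{equation}\label{eq:hE}
\ord_2h_E=c_F+\omega(n).
\end{equation}

\medskip

\emph{Extensions of the rivals.}\ Let $E'/K$ be as in the statement. By Lemma \ref{lem:rivals}, we may assume that $K$ is one of our rivals in $M$. The relative discriminant of $E'/K$ has norm $(D_F/D_K)^2n$. So exactly one prime of $K$ above each prime factor of $n$ ramifies in $E'$, and all other ramified places are real or divide $D_F$. Let $\fq_{K,\tau}$ be the ramified prime above $q$, and let $\fp_j=(\pi_j)$ be the one above $p_j$, where $\pi_j=\Nm_{M/K}(\sigma_j\varpi_j)$ for some $\sigma_j\in G$.

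Let $j$ be one of the $r$ indices with $(K_j,\tau_j)=(K,\tau)$. Then $\pi_j$ is a square at every ramified place other than $\fp_j$:
\begin{itemize}
\item at $\fq_{K,\tau}$ by \eqref{eq:symbol}, since $\sigma_j^{-1}H_K\tau$ is a left coset of $\tau^{-1}H_K\tau$;
\item at the real places, since it is primary;
\item at the primes dividing $D_Fn_0/q$, and at $\fp_i$ for $i<j$, by \eqref{eq:cong};
\item at $\fp_i$ for $i>j$ by \eqref{eq:rec}, since $\pi_i\equiv1\bmod p_j$.
\end{itemize}
The number of ramified places is at least $\omega(n)>r$. Lemma \ref{lem:defect} gives $\rho(E'/K)\geq r$. By Proposition \ref{prop:genus} and \eqref{eq:hE},
$$ \ord_2h_{E'}\ \geq\ c_K+\omega(n)+r\ >\ c_F+\omega(n)\ =\ \ord_2h_E. $$
Since $q$ divides $D_E$ and can be arbitrarily large, we obtain infinitely many fields $E$.
\end{proof}

\section{An application of short Euler products: discriminant and residue}

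In this section, we prove the second part of the main theorem.

\begin{thm}\label{thm:hR}
Every number field $F$ has infinitely many quadratic extensions $E$, with prime relative discriminant, that have the following property. If a number field $K$ has a quadratic extension $E'$ with $D_{E'}=D_E$ and $h_{E'}R_{E'}=h_ER_E$, then $K\cong F$.
\end{thm}

\begin{notation}
A \emph{type} is a triple $i=(K,\sigma,\eta)$, where $K$ is $F$ or one of our rivals, $\sigma\in H_K\backslash G$, and $\eta$ is an idele class character of $K$ with $\eta^2=1$ whose conductor has norm $(D_F/D_K)^2$. There are finitely many types. For a primary prime $\varpi$ of $M$ of norm $p$, put
$$ \chi_{i,\varpi}=\eta\,\chi_{\pi_{K,\sigma}}. $$
As $i$ runs through the types with first entry $K$, we obtain, once each, the characters of the quadratic extensions $E'/K$ with $D_{E'}=D_F^2p$. The signature of $E'$ depends only on $K$ and $\eta$. For large $p$, the field $E'$ has the same roots of unity as $K$. The class number formula then gives
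\begin{equation}\label{eq:cnf}
h_{E'}R_{E'}=\kappa_i\,\sqrt p\ L(1,\chi_{i,\varpi}),
\end{equation}
with a constant $\kappa_i>0$ that depends on $K$ and $\eta$, but not on $\sigma$ or $\varpi$.

For $y\geq2$, let $m_y$ be $8$ times the product of the prime numbers up to $y$, and put
$$ L_y(\chi)=\prod_{\fr\mid m_y}\Bigl(1-\frac{\chi(\fr)}{\Nm\fr}\Bigr)^{-1}. $$
The positive number $L_y(\chi_{i,\varpi})$ depends only on $i$ and on the class of $\varpi$ modulo $m_y$.
\end{notation}

\begin{prop}\label{prop:short}
There is a constant $C$ with the following property. For all sufficiently large $y$, and every $a\in\cO_M$ prime to $m_y$ with $a\equiv1\bmod8$, there are primary primes $\varpi\equiv a\bmod m_y$ of arbitrarily large norm such that
$$ \bigl|\log L(1,\chi_{i,\varpi})-\log L_y(\chi_{i,\varpi})\bigr|\leq Cy^{-1/2}\qquad\text{for all types } i. $$
\end{prop}

\begin{proof}
We use two known results, both for a fixed number field.
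\begin{itemize}
\item \emph{Zero density} (\cite{Huxley}, \cite{Weiss}). There is a $\delta>0$ such that only $O(X^{1/2})$ primitive characters of finite order, with conductor of norm at most $X$, have an $L$-series that vanishes somewhere in the region $\mathrm{Re}\,s\geq1-\delta$, $|\mathrm{Im}\,s|\leq X$.
\item \emph{Siegel--Walfisz} (\cite{Mitsui}, \cite{Goldstein}). For fixed $A,A'>0$ and a modulus of norm at most $(\log X)^A$, the primes of norm at most $X$ are equally distributed among the narrow ray classes, with an error $O(X(\log X)^{-A'})$ in each class.
\end{itemize}

Take $y$ so large that every prime number ramified in $M$ divides $m_y$, and that the class group of each field $K$ under consideration is generated by odd primes dividing $m_y$. The ideals $(\varpi)$ generated by the primary primes $\varpi\equiv a\bmod m_y$ are the primes of degree one in a narrow ray class modulo $m_y$. Let $\mathcal P(X)$ be the set of those of norm at most $X$. We keep $y$ fixed and let $X\to\infty$, so that $|\mathcal P(X)|\asymp X/\log X$.

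The character $\chi_{i,\varpi}$ depends only on the ideal $(\varpi)\in\mathcal P(X)$. Indeed, two admissible generators differ by a totally positive unit $u\equiv1\bmod m_y$. The character of $K(\sqrt{\Nm_{M/K}\sigma u})$ is unramified everywhere and trivial on the odd primes dividing $m_y$, so it is trivial.

\medskip

\emph{Removing the large primes.}\ Fix a type $i$ and write $\chi=\chi_{i,\varpi}$. Its conductor has norm $O(X)$ and determines the norm of $\varpi$. So for all but $O(X^{1/2})$ members of $\mathcal P(X)$, the series $L(s,\chi)$ has no zero in the above region. For these, the Borel--Carath\'eodory inequality gives $\log L(s,\chi)\ll\log X$ for $\mathrm{Re}\,s\geq1-\delta/2$ and $|\mathrm{Im}\,s|\leq X/2$. Put $z=(\log X)^{4/\delta}$. Apply Perron's formula, truncated at height $z$, and move the contour to $\mathrm{Re}\,s=1-\delta/2$. We get
$$ \log L(1,\chi)=\sum_{\Nm\fr^k\leq z}\frac{\chi(\fr)^k}{k\Nm\fr^k}+o(1). $$
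The terms with $k\geq2$ and $\fr\nmid m_y$ contribute $O(1/y)$. Hence
\begin{equation}\label{eq:tail}
\log L(1,\chi)-\log L_y(\chi)=T(\chi)+O(1/y)+o(1),\qquad T(\chi)=\sum_{\fr\nmid m_y,\ \Nm\fr\leq z}\frac{\chi(\fr)}{\Nm\fr},
\end{equation}
where the implied constant depends only on the degree of $M$.

\medskip

\emph{The mean square of $T$.}\ Let $\fr\neq\fr'$ be two primes in the sum $T$, lying over $\ell$ and $\ell'$. They are odd and unramified in $M$, and norms between finite fields are surjective. Therefore
$$ \alpha\longmapsto\leg{\Nm_{M/K}\sigma\alpha}{\fr}\leg{\Nm_{M/K}\sigma\alpha}{\fr'} $$
is a non-trivial character of $(\cO_M/\ell\ell')^\times$. We saw above that it is trivial on the totally positive units congruent to $1$ modulo $m_y$. It follows that $\chi_{i,\varpi}(\fr\fr')$ equals $1$ on half of the narrow ray classes modulo $m_y\ell\ell'$ that lie in our class modulo $m_y$, and $-1$ on the other half. By Siegel--Walfisz, its mean over $\mathcal P(X)$ is $O((\log X)^{-A'})$ for every $A'$, uniformly in $\fr$ and $\fr'$. Thus
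$$ \frac1{|\mathcal P(X)|}\sum_{(\varpi)\in\mathcal P(X)}T(\chi_{i,\varpi})^2\ \leq\ \sum_{\fr\nmid m_y}\frac1{\Nm\fr^2}+o(1)\ \leq\ \frac{2|G|}{y}+o(1). $$

Let $b$ be the number of types. By Chebyshev's inequality, a proportion of at least $\frac12-o(1)$ of $\mathcal P(X)$ satisfies $T(\chi_{i,\varpi})^2\leq4b|G|/y$ for all $i$. Together with \eqref{eq:tail}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hR}]
Let $0$ denote the type $(F,1,1)$, and number the types that belong to rivals as $1,\dots,k$. We take $E=F(\sqrt{\pi_{F,1}})$ for a suitable $\varpi$. By Lemma \ref{lem:rivals} and \eqref{eq:cnf}, it is enough to find $\varpi$ of arbitrarily large norm such that
\begin{equation}\label{eq:goal}
\kappa_0L(1,\chi_{0,\varpi})\neq\kappa_iL(1,\chi_{i,\varpi})\qquad(1\leq i\leq k).
\end{equation}
We may assume $k\geq1$. Consider the truncated differences
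$$ \Delta_i=\log\bigl(\kappa_0L_y(\chi_{0,\varpi})\bigr)-\log\bigl(\kappa_iL_y(\chi_{i,\varpi})\bigr), $$
which are functions of the class $a$ of $\varpi$ modulo $m_y$. Changing the pattern of $a$ at one split prime $q\leq y$ changes each of them by at most $2|G|\log\frac{q+1}{q-1}\leq6|G|/q$.

For $i=(K,\sigma,\eta)$, let $x_i$ be the pattern that Lemma \ref{lem:pattern} attaches to $\sigma^{-1}H_K\sigma$. The sets $\sigma^{-1}H_K\tau$ are right cosets of this group. By \eqref{eq:symbol}, changing the pattern at $q$ from the trivial one to $x_i$ leaves $L_y(\chi_{i,\varpi})$ unchanged and multiplies $L_y(\chi_{0,\varpi})$ by $\bigl(\frac{q-1}{q+1}\bigr)^2$. So it changes $\Delta_i$ by at least $4/q$.

Choose split primes $q_1<\dots<q_k$ such that $\sum_{j>i}6|G|/q_j\leq1/q_i$ for all $i$. Then choose a large $y\geq q_k$ with $2Cy^{-1/2}<1/q_k$. Start with $a=1$. For $i=1,\dots,k$ in turn, either keep the trivial pattern at $q_i$ or change it to $x_i$, so that $|\Delta_i|\geq2/q_i$ after this step. The later steps move $\Delta_i$ by at most $1/q_i$. For the final class $a$, we therefore have $|\Delta_i|\geq1/q_k$ for all $i$. The primes $\varpi$ that Proposition \ref{prop:short} provides for this class satisfy \eqref{eq:goal}.
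\end{proof}

\section{The Dirichlet series of class numbers}

The coefficients of $Z_F(w)$ grow at most polynomially, so the series converges in a right half plane and determines them. However, a coefficient only records the sum of $h_ER_E$ over all $E$ of one discriminant. The following result is thus not a formal consequence of Theorem \ref{thm:hR}.

\begin{thm}\label{thm:Z}
Let $F$ and $F'$ be number fields. If $Z_F(w)=c\,Z_{F'}(w)$ for a constant $c$, then $F\cong F'$.
\end{thm}

\begin{proof}
The two series have the same support. Since $F$ has primary primes of different norms, the greatest common divisor of the support of $Z_F$ is $D_F^2$. Hence $D_F=D_{F'}$. Suppose that $F'\not\cong F$. We may then take $F'$ to be one of our rivals in $M$.

For $K\in\{F,F'\}$, the characters $\eta$ that occur in the types are the characters of the narrow class group of $K$ with $\eta^2=1$. We choose $M$ in \ref{not:M} so large that it contains the corresponding extensions of $F$ and $F'$. Then all these $\eta$ are trivial on the primes above split primes.

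\medskip

\emph{Isolating one Euler factor.}\ For a pattern $x$ and $0<u<1$, put
$$ \Theta_K(x,u)=\sum_{\sigma\in H_K\backslash G}\ \prod_{\tau\in H_K\backslash G}\bigl(1-x(\sigma^{-1}H_K\tau)\,u\bigr)^{-1}. $$
Fix a split prime $q$ and a large $y\geq q$. Let $a$ have pattern $x$ at $q$ and be congruent to $1$ modulo $m_y/q$. Take $\varpi$, of large norm $p$, as in Proposition \ref{prop:short}. At the primes dividing $m_y/q$, the character $\chi_{i,\varpi}$ agrees with $\eta$. Above $q$, its values are given by \eqref{eq:symbol}. All terms \eqref{eq:cnf} are positive, so the coefficient of $Z_K$ at $D_F^2p$ equals
$$ \sqrt p\ A_K\,\Theta_K(x,1/q)\,\bigl(1+O(y^{-1/2})\bigr), $$
where $A_K>0$ depends on $q$ and $y$, but not on $x$ or $p$. Consequently
$$ \frac{\Theta_F(x,1/q)}{\Theta_{F'}(x,1/q)}=c\,\frac{A_{F'}}{A_F}\,\bigl(1+O(y^{-1/2})\bigr). $$
We divide this by the same relation for the trivial pattern $\mathbf 1$ and let $y\to\infty$. The result is
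\begin{equation}\label{eq:theta}
\frac{\Theta_F(x,1/q)}{\Theta_F(\mathbf 1,1/q)}=\frac{\Theta_{F'}(x,1/q)}{\Theta_{F'}(\mathbf 1,1/q)}.
\end{equation}

\medskip

\emph{Recovering the subgroup.}\ As $u\to0$, we have
$$ \frac{\Theta_K(x,u)}{\Theta_K(\mathbf 1,u)}=1+u\,\theta_K(x)+O(u^2),\qquad \theta_K(x)=\frac1{[K:\Q]}\sum_{\sigma,\tau\in H_K\backslash G}\bigl(x(\sigma^{-1}H_K\tau)-1\bigr). $$
Letting $q\to\infty$ in \eqref{eq:theta} gives $\theta_F(x)=\theta_{F'}(x)$ for all patterns $x$. The functions $x\mapsto x(Y)$, for $Y\subseteq G$, are distinct characters of the group $\{\pm1\}^G$, so they are linearly independent. The character with $Y=H_F$ has a positive coefficient in $\theta_F$. It must therefore occur in $\theta_{F'}$, which means that $H_F=\sigma^{-1}H_{F'}\tau$ for some $\sigma$ and $\tau$. This left coset of $\tau^{-1}H_{F'}\tau$ contains the identity, so $H_F=\tau^{-1}H_{F'}\tau$. Thus $F\cong F'$, contrary to our assumption.
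\end{proof}

\end{document}
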